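\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MF}{\mathfrak{M}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\pstr}{pstr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Modular invariance of graded pseudo-traces]{Modular invariance of graded pseudo-traces for freely generated vertex operator algebras and a $C_1$-cofinite counterexample}
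\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a modular invariance theorem for every vertex operator algebra that is freely generated by finitely many vectors. This class contains the Heisenberg, universal Virasoro and universal affine vertex operator algebras and the integer graded universal $\mathcal{W}$-algebras, none of which is $C_2$-cofinite. We show that the graded pseudo-traces attached to symmetric linear functions on the level zero Zhu algebra converge, and that their closed linear span is the whole space of genus one conformal blocks. In particular, this span is invariant under $SL_2(\Z)$. The $S$-transform of such a pseudo-trace is an integral of pseudo-traces, with a unique distribution kernel, over the conformal weights $h\geq (c-r)/24$, where $r$ is the number of generators. We also show that $C_1$-cofiniteness alone does not suffice. Namely, we construct a vertex operator algebra with four strong generators for which the closed span of the convergent graded pseudo-traces is not modular invariant.
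\end{abstract}

\maketitle

\section{Introduction}

The modular invariance of graded traces is one of the main links between vertex operator algebras, number theory and conformal field theory. Zhu \cite{Z} proved it for rational $C_2$-cofinite vertex operator algebras. Miyamoto \cite{M} then showed that rationality can be dropped, provided that graded pseudo-traces are added to the graded traces. In both theorems, $C_2$-cofiniteness supplies a differential equation with a finite-dimensional space of solutions. The most familiar vertex operator algebras, however, have continuous families of irreducible modules, and this method does not apply to them.

Barron, Batistelli, Orosz Hunziker and Yamskulna \cite{BBOY} began the study of graded pseudo-traces in this setting, with the rank one Heisenberg and universal Virasoro vertex operator algebras. They asked whether the theorems of Zhu and Miyamoto extend beyond the $C_2$-cofinite case, and in particular to $C_1$-cofinite vertex operator algebras.

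In this paper, we show that modular invariance does extend to all freely generated vertex operator algebras, and that it fails for $C_1$-cofinite vertex operator algebras in general.

\subsection{Background}

For $C_2$-cofinite $V$, pseudo-traces were reformulated by Arike and Nagatomo \cite{AN}, and Miyamoto's theorem was extended to intertwining operators by Huang \cite{H}. Gui and Zhang \cite{GZ} identified the genus one conformal blocks with the symmetric linear functions on the endomorphism algebra of a projective generator.

Beyond the $C_2$-cofinite case, most of the general theory concerns quasi-lisse vertex algebras. Arakawa and Kawasetsu \cite{AK} proved that their characters satisfy modular differential equations. Arakawa, van Ekeren and Li \cite{AEL} proved a version of Zhu's theorem with a Jacobi variable, under finiteness and semisimplicity hypotheses. Shan, Yan and Zhu \cite{SYZ} studied the coinvariants over the Weierstrass family and described their nodal and cuspidal fibers; see also \cite{EH}. In the $C_2$-cofinite and quasi-lisse settings the space of conformal blocks is finite dimensional.

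For the algebras considered here it is infinite dimensional. The Heisenberg trace functions were computed in \cite{DMN}, and continuous $S$-matrices for characters are known in many examples where there are explicit character formulas; see \cite{CR}. We do not know of an earlier theorem that treats all one-point functions for a general class of such algebras.

\subsection{Current results}

Let $V$ be freely generated by $r\geq 1$ vectors, let $c$ be its central charge, and let $A$ be its level zero Zhu algebra. Let $\hh\in A$ be the image of $\omega-\frac{c-r}{24}\vac$. We say that a symmetric linear function $\phi$ on $A$ has {\it exponent} $\lambda\in\C$ if it vanishes on $(\hh-\lambda)^kA$ for some $k$. Such a $\phi$ defines a graded pseudo-trace $\pstr_\phi(v,\tau)$ on an induced module. The Heisenberg and generic Virasoro pseudo-traces of \cite{BBOY} are of this form.

Already for one free boson, the $S$-transform of a character is not a finite sum of pseudo-traces. Modular invariance must therefore be formulated with limits or with integrals, and we prove both versions.

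The main tool is a single trace $\Phi$ with values in $A$, taken on the module induced from $A$ itself. We show that $\Phi$ identifies the coinvariants on every elliptic curve with $A/[A,A]$. The key point is that an additional relation among the coinvariants would produce a nonzero modular form of positive weight with constant $q$-expansion. The coefficient of $q$ in $\Phi$ then yields an $\mathfrak{sl}_2$-triple, which forces $A/[A,A]$ to be free over $\C[\hh]$.

\subsection{Organization and Main Results}

In Section 2, we recall Zhu algebras, conformal blocks and graded pseudo-traces. In Section 3, we study the module induced from $A$. In Section 4, we construct $\Phi$ and prove Theorems \ref{free-modular} and \ref{free-h}:

\medskip

{\bf Structure of the coinvariants:} {\it If $V$ is freely generated, then its elliptic coinvariants form a free module over the ring of modular forms. The space $A/[A,A]$ is free over $\C[\hh]$, and its associated graded space is the zeroth Poisson homology of $V/C_2(V)$.}

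\medskip

In Section 5, we prove the main results, Theorems \ref{main} and \ref{integral}:

\medskip

{\bf Modular invariance for freely generated vertex operator algebras:} {\it The series $\pstr_\phi$ converge on the upper half plane. Their closed linear span is the space of all genus one conformal blocks, even if the exponent is held fixed, and is therefore $SL_2(\Z)$-invariant. If $\gamma\in SL_2(\Z)$ does not fix $\infty$, then
\[
\pstr_\phi|\gamma=\int_0^\infty \pstr_{\rho(\lambda)}\,d\lambda
\]
for a unique distribution $\rho(\lambda)$ of symmetric linear functions of exponent $\lambda$.}

\medskip

In Section 6, we apply this to the standard families. In Section 7, we prove Theorem \ref{counter}:

\medskip

{\bf Failure of modular invariance in the $C_1$-cofinite setting:} {\it There is a $C_1$-cofinite vertex operator algebra with a convergent graded pseudo-trace whose $S$-transform is not a limit of linear combinations of graded pseudo-traces.}

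\medskip

Here pseudo-traces on all lower bounded modules are allowed, in the sense of Definition \ref{def-pstr}. In Section 8, we mention some questions that remain open.

\section{Preliminaries}

In this Section we fix notation and recall the facts that we need from \cite{Z,DLM1,DLM2,LL}. Throughout, $V=\coprod_{n\geq0}V_n$ is a vertex operator algebra with $V_0=\C\vac$, conformal vector $\omega$ and central charge $c$. We put $F_kV=\coprod_{n\leq k}V_n$. For homogeneous $v$, the mode $o_n(v)=v_{\wt v-1-n}$ raises degrees by $n$. We extend $o_n$ linearly and write $o=o_0$. For $\tau$ in the upper half plane $\HH$, we write $q^\lambda=e^{2\pi i\lambda\tau}$ and $\theta=\frac1{2\pi i}\frac d{d\tau}$.

\subsection{The Zhu algebra and induced modules}

Zhu's vertex operators
\[
Y[v,z]=Y(e^{zL_0}v,e^z-1)=\sum_{n\in\Z} v[n]z^{-n-1}
\]
define a second vertex operator algebra structure on $V$, which is isomorphic to the first and has the same ideals. Its conformal vector is $\tilde\omega=\omega-\frac c{24}\vac$, with modes $L[n]=\tilde\omega[n+1]$. Its weight spaces $V_{[n]}$ satisfy $F_kV=\coprod_{n\leq k}V_{[n]}$. We have $L[-1]=L_{-1}+L_0$, so that $o(L[-1]v)=0$.

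For $m\geq0$, let $u\diamond_mv=\res_x x^{-m-1}(1+x)^{\wt u}Y(u,x)v$. This is $u_{-m-1}v$ plus terms of lower weight. On any weak module, the Jacobi identity gives
\begin{align}
[o_m(u),o_n(v)]&=\sum_{j\geq0}\frac{(-m)^j}{j!}\,o_{m+n}(u[j]v) \qquad (m,n\in\Z),\label{comm}\\
o_n(u\diamond_mv)&=\sum_{j\geq0}\binom{m+j}{j}\Big(o_{m+j}(u)o_{n-m-j}(v)+(-1)^mo_{n+j+1}(v)o_{-j-1}(u)\Big).\label{iter}
\end{align}

The level zero Zhu algebra $A=A_0(V)$ is the quotient of $V$ by the span $O(V)$ of the vectors $u\diamond_1v$, with product $\diamond_0$. We put $H=A/[A,A]$ and write $\bar v$ for the image of $v$ in $A$ or in $H$. We write $F_kA$ and $F_kH$ for the images of $F_kV$. The element $\bar\omega$ is central, and
\begin{equation}\label{zhu-square}
u\diamond_mv=\res_z\frac{e^z}{(e^z-1)^{m+1}}Y[u,z]v,\qquad \bar u\bar v-\bar v\bar u=\overline{u[0]v}.
\end{equation}

For an $A$-module $U$, the induced module $\overline M_0(U)$ of \cite{DLM1} is a $\Z_{\geq0}$-graded weak module generated by its degree zero space $U$. Let $\Omega_0(W)$ denote the space of vectors in a weak module $W$ that are killed by all $o_n(v)$ with $n<0$. Then every $A$-module map $U\to\Omega_0(W)$ extends uniquely to a $V$-module map $\overline M_0(U)\to W$. We set
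\[
M=\overline M_0(A)=\coprod_{n\geq0}M(n).
\]
By the universal property, $A$ acts on $M$ from the right by $V$-module maps, and $\overline M_0(U)=M\otimes_AU$.

\subsection{Genus one conformal blocks}

We use the Eisenstein series and the Weierstrass function in the normalization
\[
E_{2k}=-\frac{B_{2k}}{(2k)!}+\frac2{(2k-1)!}\sum_{m\geq1}\frac{m^{2k-1}q^m}{1-q^m},\qquad \wp(z)=z^{-2}+\sum_{k\geq2}(2k-1)E_{2k}z^{2k-2}.
\]
Thus $E_2=-\frac1{12}+2q+\cdots$, and the Dedekind function satisfies $\theta\eta=-\frac12E_2\eta$. Let $\MF=\C[E_4,E_6]$ be the graded ring of modular forms. Put
\[
u\circ_\tau v=\res_z\wp(z)Y[u,z]v,\qquad \nabla v=L[-2]v-\sum_{k\geq1}E_{2k}L[2k-2]v.
\]
Linear maps on $V$ or $H$ will always be extended linearly over coefficients that depend on $\tau$.

\begin{defn}
A {\it genus one conformal block} is a linear map $S$ from $V$ to the space $\mathcal O(\HH)$ of holomorphic functions such that, for all $u,v\in V$,
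\[
\text{(C1)}\ \ S(u[0]v)=0,\qquad \text{(C2)}\ \ S(u\circ_\tau v)=0,\qquad \text{(C3)}\ \ \theta S(v)=S(\nabla v).
\]
We give the space $\mathcal C(V)$ of conformal blocks the topology of locally uniform convergence of each $S(v)$.
\end{defn}

Let $\gamma\in SL_2(\Z)$ have bottom row $(\gamma_3,\gamma_4)$, and set
\[
(S|\gamma)(v,\tau)=(\gamma_3\tau+\gamma_4)^{-k}S(v,\gamma\tau)\qquad\text{for } v\in V_{[k]}.
\]
This defines an action of $SL_2(\Z)$ on $\mathcal C(V)$; see \cite[Theorem 5.1.1]{Z} and \cite[Theorem 5.4]{DLM2}. The proof uses only the transformation laws of the $E_{2k}$, and needs no finiteness condition. We write $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

For $u\in V_{[k]}$ and $v\in V_{[l]}$, the elements $u[0]v$ and $u\circ_\tau v$ of $\MF\otimes V$ are homogeneous of total weights $k+l-1$ and $k+l+1$. We call them {\it relations}, and let $\mathcal R$ be the $\MF$-submodule that they generate. The module of {\it elliptic coinvariants} is $C_{\rm ell}(V)=(\MF\otimes V)/\mathcal R$. It has two specializations that we will use (cf.\ \cite{SYZ}). Setting $E_4=E_6=0$ gives the graded space
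\[
P=V/\mathrm{span}\{u[0]v,\ u[-2]v\},
\]
which is the zeroth Poisson homology of $V/C_2(V)$. Setting $q=0$ gives $H$, since by Eqn.\ \eqref{zhu-square}
\begin{equation}\label{nodal}
(u\circ_\tau v)|_{q=0}=u\diamond_1v+\tfrac1{12}u[0]v.
\end{equation}

\subsection{Graded pseudo-traces}

\begin{defn}\label{def-pstr}
Let $W=\coprod_{n\geq0}W(n)$ be a $\Z_{\geq0}$-graded weak module. Suppose that, for some $h\in\C$, the operator $L_0-h-n$ is nilpotent on $W(n)$ for each $n$. Let $p_n$ be the projection onto $W(n)$, and let $\mathcal E_W$ be the nonunital algebra generated by the operators $o_m(v)p_n$. Given a symmetric linear function $\Tr$ on $\mathcal E_W$, the associated {\it graded pseudo-trace} is
\[
v\longmapsto\sum_{n\geq0}\Tr\big(o(v)q^{L_0-c/24}p_n\big)\in q^{h-c/24}\C[\tau][[q]].
\]
It is {\it convergent} if each of these series converges absolutely and locally uniformly on $\HH$.
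\end{defn}

For example, suppose that an algebra $A'$ acts on $W$ from the right by $V$-module maps, and that each $W(n)$ is a finitely generated projective $A'$-module. Then one may take for $\Tr$ the $A'/[A',A']$-valued trace followed by a symmetric linear function on $A'$. This is the construction of \cite{AN}, which is modeled on \cite{M}, and it includes the ordinary graded traces.

Zhu's computation, recalled in the proof of Lemma \ref{identities}, uses only the symmetry of $\Tr$. Hence every graded pseudo-trace satisfies (C1)--(C3) as a formal series, and every convergent one belongs to $\mathcal C(V)$.

\section{The universal induced module of a freely generated vertex operator algebra}

In this Section we show that each $M(n)$ is a free right $A$-module, and we describe the matrices of the zero modes. In Sections 3--5, we assume that $V$ is {\it freely generated} by homogeneous vectors $a^1,\dots,a^r$ of weights $d_i\geq1$, where $r\geq1$. This means that the ordered monomials in the operators $a^i_{-1-n}$, $n\geq0$, applied to $\vac$, form a basis of $V$. The choice of order is immaterial. We order factors from left to right by decreasing $n$, and by increasing $i$ for equal $n$.

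\subsection{A Poincar\'e--Birkhoff--Witt basis}

For $\nu=(i,n)$ with $n\geq0$, put $y_\nu=o_n(a^i)$, $d_\nu=d_i$ and $n_\nu=n$. For a finitely supported multi-index $\alpha=(\alpha_\nu)$, put
\[
|\alpha|=\sum\alpha_\nu,\qquad \wt\alpha=\sum d_\nu\alpha_\nu,\qquad \deg\alpha=\sum n_\nu\alpha_\nu.
\]
Let $y^\alpha\in M(\deg\alpha)$ be the ordered product of the $y_\nu^{\alpha_\nu}$ applied to $1\in A=M(0)$. We call $\alpha$ {\it positive} if $\alpha_{(i,0)}=0$ for all $i$.

A {\it word} is an expression $o_{n_1}(v^1)\cdots o_{n_s}(v^s)1$ with each $v^j$ homogeneous. Its {\it weight} is $\sum\wt v^j$, and its {\it height} is the largest of the intermediate degrees $n_j+\cdots+n_s$. Words with a negative intermediate degree are zero, and we discard them. A word is {\it basic} if each $v^j$ is a generator. Let $F_pM$ be the span of the words of weight at most $p$.

\begin{lem}\label{straighten}
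There are constants $\kappa(v)$ and $\kappa$ such that the following hold for all $N\geq2$.

(i) In a word of height at most $N$, a factor $o_n(v)$ can be replaced by a linear combination of products of modes of generators, each of weight at most $\wt v$. The resulting words have height at most $N$, and the absolute values of the coefficients have sum at most $N^{\kappa(v)}$.

(ii) A basic word of weight $p\leq N$ and height at most $N$ can be written as $\sum_{\wt\alpha\leq p}b_\alpha y^\alpha$, where $\sum|b_\alpha|\Lambda^{\wt\alpha}\leq2\Lambda^p$ for all $\Lambda\geq N^\kappa$.

In particular, $F_pM$ is spanned by the $y^\alpha$ with $\wt\alpha\leq p$.
\end{lem}

\begin{proof}
(i) A vector $v$ of positive weight is a linear combination of vectors of lower weight and vectors $a^i\diamond_mu$ with $d_i+\wt u\leq\wt v$. Consider the degree between the two factors on the right side of Eqn.\ \eqref{iter}. It is at most the final degree in the first term, and at most the initial degree in the second. It is negative for $j>N$. So (i) follows by induction on $\wt v$.

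(ii) The word has at most $N$ factors. Sort them into our order, extended to negative $n$, by at most $N^2$ adjacent transpositions. Each transposition moves the smaller index $n$ to the right, and so does not increase the height. The sorted word is either zero or some $y^\alpha$ with $\wt\alpha=p$. Apply Eqn.\ \eqref{comm} and (i) to the commutator terms. Only finitely many vectors $a^i[j]a^{i'}$ occur. We obtain basic words of weight at most $p-1$ and height at most $N$, whose coefficients have absolute sum at most $N^{\kappa-1}$ for a suitable $\kappa$. By induction on $p$, we get $\sum|b_\alpha|\Lambda^{\wt\alpha}\leq\Lambda^p+2N^{\kappa-1}\Lambda^{p-1}\leq2\Lambda^p$.
\end{proof}

The next statement is essentially known; see \cite{DK2} for the Zhu algebra and \cite{Ar} for the algebra of all modes. We include a short proof, in the spirit of the use of chiral subalgebras in \cite[Section 3.6]{BD}.

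\begin{prop}\label{pbw}
The vectors $y^\alpha$ form a basis of $M$. Consequently, those with $\deg\alpha=0$ and $\wt\alpha\leq k$ form a basis of $F_kA$, and those with $\alpha$ positive of degree $n$ form a basis of the right $A$-module $M(n)$.
\end{prop}

\begin{proof}
Make $V[t]=V\otimes\C[t]$ a vertex algebra by $Y(f(t)v,z)=f(t+z)Y(v,z)$. Its modes commute with multiplication by $t$, and $(tx)_n=tx_n+x_{n+1}$. Put $\check v=t^{L_0}v$, and let $\check V$ be the subalgebra generated by $t\vac$ and all $\check v$. For homogeneous $u,v$ and $m\geq0$, we have
\[
t^m\check u_{-m-1}\check v=(u\diamond_mv)^\vee,\qquad \check u_m\check v=t^{m+1}\sum_{j\geq0}\binom{\wt u}j(u_{m+j}v)^\vee.
\]
The algebra $\check V$ is spanned over $\C[t]$ by the vectors $\check v^1_{n_1}\cdots\check v^s_{n_s}\vac$. By the first identity and the iterate formula, we can replace the $v^j$ by generators without increasing $\sum\wt v^j$. By the second identity and the commutator formula, we can reorder the factors modulo terms with smaller $\sum\wt v^j$. Hence $\check V$ is spanned over $\C[t]$ by the ordered monomials $\check y^\alpha$ in the $\check a^i_{-1-n}$, $n\geq0$, applied to $\vac$. The component of $\check y^\alpha$ of highest weight in $V$ is $t^{\wt\alpha}$ times the corresponding basis vector of $V$. So the $\check y^\alpha$ form a $\C[t]$-basis of $\check V$, and their images form a basis of $W=\check V/t\check V$.

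On the $\check V$-module $W$ we have $Y(tx,z)=zY(x,z)$. Therefore $Y_W(x,z)=z^{-j}Y(t^jx,z)$, for $j$ large, is well defined for every $x\in V[t]$. For $u,v\in V$, the Jacobi identity for $t^ju$ and $t^jv$ is $z_1^jz_2^j$ times the Jacobi identity for $Y_W(u,z_1)$ and $Y_W(v,z_2)$. Thus $W$ is a weak $V$-module, on which $o_n(v)$ acts as $\check v_{-1-n}$. The image of $\vac$ lies in $\Omega_0(W)$. Hence there is a $V$-module map $M\to W$ sending each $y^\alpha$ to the image of $\check y^\alpha$, and the $y^\alpha$ are linearly independent.

The remaining assertions follow from Lemma \ref{straighten}, since $y^{\alpha+\epsilon}=y^\alpha\cdot y^\epsilon$ when $\alpha$ is positive and $\deg\epsilon=0$.
\end{proof}

An $A$-linear operator $X$ on $M$ now has a matrix with entries in $A$, defined by $Xy^\alpha=\sum_{\alpha'}y^{\alpha'}X_{\alpha'\alpha}$ for positive $\alpha,\alpha'$. For $v\in F_kV$, Lemma \ref{straighten} and Eqn.\ \eqref{comm} give
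\begin{equation}\label{entries}
o_n(v)_{\alpha'\alpha}\in F_{k+\wt\alpha-\wt\alpha'}A,\qquad o(v)_{\alpha'\alpha}-\delta_{\alpha',\alpha}\,\bar v\in F_{k-1+\wt\alpha-\wt\alpha'}A.
\end{equation}

\begin{cor}\label{bounds}
Let $v\in F_kV$. The entries $o(v)_{\alpha\alpha}\in F_kA$ are bounded by a polynomial in $\deg\alpha$. If $U$ is a finite-dimensional $A$-module, then the eigenvalues of $o(v)$ on $M(n)\otimes_AU$ are bounded by a polynomial in $n$.
\end{cor}

\begin{proof}
Put $\|\sum b_\alpha y^\alpha\|_\Lambda=\sum|b_\alpha|\Lambda^{\wt\alpha}$ and $N=k+2+n\max d_i$. For $\alpha$ positive of degree $n$ and $\Lambda\geq N^\kappa$, Lemma \ref{straighten} gives
\[
\sum_{\alpha'}\Lambda^{\wt\alpha'}\|o(v)_{\alpha'\alpha}\|_\Lambda\leq N^{\kappa'}\Lambda^{k+\wt\alpha},
\]
with $\kappa'$ depending only on $v$. Taking $\Lambda=N^\kappa$ proves the first claim. For the second, fix a norm on $U$, and take $\Lambda$ to be the maximum of $N^\kappa$ and the norms of the $\bar a^i$ on $U$. Then $o(v)$ has operator norm at most $N^{\kappa'}\Lambda^k$ for the norm $\|\sum y^\alpha\otimes u_\alpha\|=\sum\Lambda^{\wt\alpha}\|u_\alpha\|$.
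\end{proof}

\subsection{Zero modes as differential operators}

We may regard $M$ as a polynomial ring in the $y_\nu$, and write $o(v)$ as a differential operator of possibly infinite order. The next result says that each derivative lowers the filtration by one.

\begin{prop}\label{normal-form}
Let $v\in F_kV$. There are scalars $c_{\beta\delta}$, with finitely many nonzero for each $\beta$, such that $c_{\beta\delta}=0$ unless $\wt\delta\leq k+\wt\beta-|\beta|$, and
\[
o(v)y^\alpha=\sum_{\beta\leq\alpha}\sum_\delta c_{\beta\delta}\frac{\alpha!}{(\alpha-\beta)!}\,y^{\alpha-\beta+\delta}\qquad\text{for all }\alpha.
\]
\end{prop}

\begin{proof}
Introduce commuting formal variables $\xi_\nu$, and let $g$ be the ordered product of the operators $e^{\xi_\nu y_\nu}$. Thus $g1=\sum_\alpha\xi^\alpha y^\alpha/\alpha!$. For $l\in\Z$, let $\mathcal P_l$ be the space of formal sums $\sum_\beta\xi^\beta m_\beta$ with $m_\beta\in F_{l+\wt\beta-|\beta|}M$.

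The coefficient of $\xi^\beta$ in $g^{-1}o(v)g$ is a multiple of an iterated commutator of $o(v)$ with $\beta_\nu$ copies of each $y_\nu$. By Eqn.\ \eqref{comm}, it is a mode of a vector in $F_{k+\wt\beta-|\beta|}V$. Hence $g^{-1}o(v)g1\in\mathcal P_k$.

Let $\partial_\nu=\partial/\partial\xi_\nu$, and consider the commuting operators $D_\nu=g^{-1}\circ\partial_\nu\circ g$. We have $D_\nu=\partial_\nu+g_\nu^{-1}y_\nu g_\nu$, where $g_\nu$ is the product of the factors of $g$ to the right of $e^{\xi_\nu y_\nu}$. So the same argument gives $D_\nu\mathcal P_l\subset\mathcal P_{l+d_\nu}$. It follows that $\xi^\beta D^\delta1\in\mathcal P_k$ whenever $\wt\delta\leq k+\wt\beta-|\beta|$. The term of lowest $\xi$-degree in $\xi^\beta D^\delta1$ is $\xi^\beta y^\delta$. By successive subtraction, in order of increasing $|\beta|$, every element of $\mathcal P_k$ is therefore a formal linear combination of these $\xi^\beta D^\delta1$.

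Write $g^{-1}o(v)g1=\sum c_{\beta\delta}\xi^\beta D^\delta1$ in this way. Then $o(v)g1=\sum c_{\beta\delta}\xi^\beta\partial^\delta(g1)$, and we compare the coefficients of $\xi^\alpha$.
\end{proof}

\section{The universal graded trace and the structure of the coinvariants}

In this Section we construct the trace $\Phi$ and use it to determine $C_{\rm ell}(V)$ and $H$.

\subsection{The universal graded trace}

For an $A$-linear operator $X$ on $M$ that preserves degrees, set
\[
T(X)=\prod_{n\geq1}(1-q^n)^r\sum_{\alpha\ \mathrm{positive}}X_{\alpha\alpha}\,q^{\deg\alpha}\in A[[q]].
\]
The prefactor is chosen so that $T(Id_M)=1$. We define
\[
\Phi(v)=T(o(v)),\qquad \hh=\bar\omega-\frac{c-r}{24}.
\]

\begin{prop}\label{growth}
If $v\in F_kV$, then $\Phi(v)\in\bar v+qF_{k-1}A[[q]]$, and the coefficients of $\Phi(v)$ grow at most polynomially. In particular, $\Phi(v)$ converges on $\HH$ and is $O(1+(\im\tau)^{-N})$ for some $N$.
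\end{prop}

\begin{proof}
In Proposition \ref{normal-form}, the terms that contribute to $o(v)_{\alpha\alpha}$ are those with $\delta=\beta+\epsilon$ and $\deg\epsilon=0$. They satisfy $\wt\epsilon\leq k-|\beta|$. Hence
\[
o(v)_{\alpha\alpha}=\sum_{\beta\leq\alpha}\binom\alpha\beta b_\beta,\qquad b_\beta\in F_{k-|\beta|}A,\qquad b_0=\bar v,
\]
with $b_\beta$ independent of $\alpha$. In particular, $b_\beta=0$ for $|\beta|>k$. Summing over $\alpha$ gives
\[
\Phi(v)=\sum_{\beta\ \mathrm{positive},\ |\beta|\leq k}b_\beta\prod_\nu\Big(\frac{q^{n_\nu}}{1-q^{n_\nu}}\Big)^{\beta_\nu}.
\]
By binomial inversion and Corollary \ref{bounds}, $b_\beta$ is bounded by a polynomial in $\deg\beta$. For $n\geq1$, at most $(rn+1)^k$ of these products contain $q^n$, and each does so with coefficient at most $n^k$.
\end{proof}

We will need Zhu's identities with control of the commutators that occur. Let $\Gamma_K\subset F_KA$ be the span of the elements $xx'-x'x$ with $x\in F_iA$, $x'\in F_jA$ and $i+j\leq K+1$.

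\begin{lem}\label{identities}
(i) If $\varrho\in\mathcal R$ is homogeneous of weight $K$, then $\Phi(\varrho)\in\Gamma_K+\Gamma_{K-1}[[q]]$.

(ii) For $v\in V$, we have in $H[[q]]$
\begin{equation}\label{connection}
\Big(\theta+\hh+\frac r2E_2\Big)\Phi(v)=\Phi(\nabla v).
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove (i) for the relations, since their multiples by modular forms of positive weight are then mapped into $\Gamma_{K-1}[[q]]$. Let $u\in V_{[k]}$ and $v\in V_{[l]}$, and put $X=o_m(u)$ and $Y=o_{-m}(v)$ with $m\geq0$. The sums of the diagonal entries of $XY$ on $M(n)$ and of $YX$ on $M(n-m)$ differ by
\begin{equation}\label{cyclic}
\sum_{\alpha,\alpha'}\big(X_{\alpha\alpha'}Y_{\alpha'\alpha}-Y_{\alpha'\alpha}X_{\alpha\alpha'}\big).
\end{equation}
By Eqn.\ \eqref{entries}, this lies in $\Gamma_{k+l-1}$. If $m=0$, it is congruent modulo $\Gamma_{k+l-2}$ to the rank of $M(n)$ times $\bar u\bar v-\bar v\bar u$. Hence $\Phi(u[0]v)\in\bar u\bar v-\bar v\bar u+\Gamma_{k+l-2}[[q]]$. This is (i) for the relation $u[0]v$.

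Now let $m\geq1$, and write $\equiv$ for congruence modulo $\Gamma_{k+l-1}[[q]]$. By Eqn.\ \eqref{cyclic}, $T(XY)\equiv q^mT(YX)$. Using Eqn.\ \eqref{comm}, and then exchanging the roles of $u$ and $v$, we get
\begin{align*}
T(o_m(u)o_{-m}(v))&\equiv-\frac{q^m}{1-q^m}\sum_{j\geq0}\frac{(-m)^j}{j!}\Phi(u[j]v),\\
T(o_m(v)o_{-m}(u))&\equiv\frac{q^m}{1-q^m}\sum_{j\geq0}\frac{m^j}{j!}\Phi(u[j]v).
\end{align*}
Insert these in Eqn.\ \eqref{iter} for $o(u\diamond_0v)$. By Eqn.\ \eqref{zhu-square}, $u\diamond_0v=u[-1]v+\frac12u[0]v+\sum_{j\geq1}\frac{B_{2j}}{(2j)!}u[2j-1]v$. We obtain Zhu's recursion
\begin{equation}\label{recursion}
T(o(u)o(v))\equiv\Phi(u[-1]v)-\sum_{j\geq1}E_{2j}\Phi(u[2j-1]v).
\end{equation}
Replace $u$ by $L[-1]u\in V_{[k+1]}$. The left side vanishes, and the right side becomes $\Phi(u\circ_\tau v)+E_2\Phi(u[0]v)$. So $\Phi(u\circ_\tau v)\in\Gamma_{k+l}[[q]]$, which completes the proof of (i).

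For (ii), take $u=\tilde\omega$ in Eqn.\ \eqref{recursion}. The matrix of $o(\tilde\omega)$ on $M(n)$ is $n+\bar\omega-c/24$ times the identity, and $\prod(1-q^n)^r=q^{-r/24}\eta^r$. Hence $T(o(\tilde\omega)o(v))$ is the left side of Eqn.\ \eqref{connection}.
\end{proof}

\subsection{Freeness over the ring of modular forms}

\begin{lem}\label{strict}
If $v\in F_KV$ and $\bar v\in\Gamma_K$, then $v$ is the value at $q=0$ of a sum of relations of weights at most $K$.
\end{lem}

\begin{proof}
By Eqn.\ \eqref{zhu-square}, we may subtract relations of the first kind and assume that $v\in O(V)$. Let $O^K\subset O(V)\cap F_KV$ be the span of the $u\diamond_1u'$ with $u\in F_iV$, $u'\in F_jV$ and $i+j+1\leq K$. The leading term of $u\diamond_1u'$ is $u_{-2}u'$, and $V/C_2(V)$ is spanned by the monomials in the $a^i$. Hence $\dim F_KV/O^K$ is at most the number of such monomials of weight at most $K$. By Proposition \ref{pbw}, this number is $\dim F_KA$. So $O^K=O(V)\cap F_KV$, and Eqn.\ \eqref{nodal} finishes the proof.
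\end{proof}

Fix vectors $x_i\in V_{[k_i]}$ whose images form a basis of $P$.

\begin{thm}\label{free-modular}
The $x_i$ form a basis of the $\MF$-module $C_{\rm ell}(V)$. Consequently, the $\bar x_i$ with $k_i\leq k$ form a basis of $F_kH$, and $\mathrm{gr}\,H\cong P$.
\end{thm}

\begin{proof}
Let $\mathcal X=\coprod_i\MF x_i\subset\MF\otimes V$. By induction on weight, there is a weight-preserving $\MF$-linear map $\pi:\MF\otimes V\to\mathcal X$ with $\pi(x)-x\in\mathcal R$ for all $x$. For $v\in V_{[k]}$, the coefficients in $\pi(v)$ of the $x_i$ with $k_i=k$ are the coordinates of the image of $v$ in $P$. We must show that $\mathcal X\cap\mathcal R=0$.

Suppose not. Let $j$ be the least weight of a nonzero modular form that occurs as a coefficient in a homogeneous element of $\mathcal X\cap\mathcal R$. Then $j>0$, since the $x_i$ are independent in $P$. Choose a homogeneous element $\varrho=\sum f_ix_i\in\mathcal X\cap\mathcal R$, say of weight $K$, in which this minimum is attained. Only $x_i$ with $k_i\leq K-j$ occur in $\varrho$. Write $f_i=\sum_nf_{i,n}q^n$, and fix $n\geq1$.

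By Proposition \ref{growth}, the coefficient of $q^n$ in $\Phi(\varrho)$ is $\bar v$ for some
\[
v\in\sum_{k_i=K-j}f_{i,n}x_i+F_{K-j-1}V\subset F_{K-1}V.
\]
By Lemma \ref{identities}(i), $\bar v\in\Gamma_{K-1}$. By Lemma \ref{strict}, $v=\varrho'|_{q=0}$ for a sum $\varrho'$ of relations of weights at most $K-1$. Therefore $\pi(v)|_{q=0}=\pi(\varrho')|_{q=0}$. The homogeneous components of $\pi(\varrho')$ lie in $\mathcal X\cap\mathcal R$. By the minimality of $j$, they involve only $x_i$ with $k_i\leq K-1-j$. On the other hand, if $k_i=K-j$, then the coefficient of $x_i$ in $\pi(v)$ is $f_{i,n}$. So $f_{i,n}=0$ for these $i$.

This holds for all $n\geq1$. Thus every coefficient of $\varrho$ of weight $j$ is a constant function, and hence is zero because $j>0$. This contradicts the choice of $\varrho$. The statements about $H$ follow by setting $q=0$.
\end{proof}

From now on we regard $\Phi$ as taking values in $H[[q]]$. By Lemma \ref{identities}(i), it factors through $C_{\rm ell}(V)$. By Proposition \ref{growth},
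\begin{equation}\label{triangular}
\Phi(x_i)=\bar x_i+\sum_{k_j<k_i}\Phi_{ji}(q)\,\bar x_j,
\end{equation}
where the $\Phi_{ji}$ are power series with polynomially bounded coefficients. Each entry of the inverse of this unitriangular matrix is a polynomial in finitely many $\Phi_{ji}$.

\subsection{Freeness over $\C[\hh]$}

The constant term of Eqn.\ \eqref{connection} is
\begin{equation}\label{h-action}
\Big(\hh-\frac r{24}\Big)\bar v=\overline{\nabla_0v},\qquad\text{where }\nabla_0=\nabla|_{q=0}.
\end{equation}
So $\hh$ induces on $P=\mathrm{gr}\,H$ the operator $L[-2]$, which is multiplication by the conformal vector. Fix $L[0]$-homogeneous vectors $e_j\in V$ whose images form a basis of $P/L[-2]P$.

\begin{thm}\label{free-h}
The operator $L[-2]$ is injective on $P$. Consequently, $H$ is a free $\C[\hh]$-module with basis $\bar e_j$. Moreover, $F_kH$ has as a basis the elements $\hh^m\bar e_j$ with $e_j\in F_{k-2m}V$.
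\end{thm}

\begin{proof}
Let $\Phi_1(v)$ be the coefficient of $q$ in $\Phi(v)$, and define $B:H\to H$ by $B\bar x_i=\Phi_1(x_i)$. Then $BF_kH\subset F_{k-1}H$. Expand $v\in F_kV$ in the basis $x_i$ of $C_{\rm ell}(V)$. Nonconstant modular forms have weight at least $4$, so
\[
\Phi_1(v)\in B\bar v+F_{k-4}H.
\]
For $v\in V_{[k]}$, the coefficient of $q$ in Eqn.\ \eqref{connection} gives
\[
\Big(1+\hh-\frac r{24}\Big)\Phi_1(v)+r\bar v\equiv\Phi_1(\nabla_0v)-2k\bar v\pmod{F_{k-1}H}.
\]
Combining the last two formulas with Eqn.\ \eqref{h-action}, we obtain
\begin{equation}\label{sl2}
(B\hh-\hh B)\bar v\equiv(2k+r)\bar v\pmod{F_{k-1}H}.
\end{equation}

Grade $H$ by $\Z/2\Z$, giving $\bar x_i$ the parity of $k_i$. Since modular forms have even weight, $\bar v$ has the parity of $k$ for every $v\in V_{[k]}$. By Eqn.\ \eqref{h-action}, $\hh$ is even. So Eqn.\ \eqref{sl2} remains true if $B$ is replaced by its even part, which lowers the filtration by $2$. Let $\mathsf f$ be the operator of degree $-2$ that this even part induces on $P$, and let $\mathsf e=L[-2]$. Then $[\mathsf f,\mathsf e]=2k+r$ on $P_k$.

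Suppose that $x\in P_k$ is nonzero and $\mathsf ex=0$. The span of the vectors $\mathsf f^mx$, $m\geq0$, is finite dimensional and stable under $\mathsf e$ and $\mathsf f$. So $[\mathsf f,\mathsf e]$ has trace zero on it. This is impossible, since the eigenvalues of $[\mathsf f,\mathsf e]$ are positive. Hence $\mathsf e$ is injective. As $P$ is $\Z_{\geq0}$-graded, the vectors $\mathsf e^me_j$ form a basis of $P$, and the rest follows from $P=\mathrm{gr}\,H$.
\end{proof}

\section{Modular invariance of graded pseudo-traces}

In this Section we classify the conformal blocks and prove the two forms of modular invariance.

Let $\phi$ be a symmetric linear function on $A$ that vanishes on $(\hh-\lambda)^kA$, and put $A'=A/(\hh-\lambda)^kA$. By Proposition \ref{pbw}, the graded pieces of $\overline M_0(A')=M\otimes_AA'$ are free right $A'$-modules of finite rank. So $\phi$ defines a graded pseudo-trace on $\overline M_0(A')$, namely
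\begin{equation}\label{pstr-phi}
\pstr_\phi(v,\tau)=\eta(\tau)^{-r}\,\phi\big(\Phi(v)\,q^{\hh}\big).
\end{equation}
If $\phi$ is the trace on a finite-dimensional module $U$, this is the graded trace of $\overline M_0(U)$.

\subsection{Classification of the conformal blocks}

Let $\mathcal G$ be the space of linear maps $G:H\to\mathcal O(\HH)$ such that $G(\hh x)=\theta G(x)$ for all $x$.

\begin{thm}\label{classification}
(i) The formula $S_G(v)=\eta^{-r}G(\Phi(v))$ defines an isomorphism $\mathcal G\to\mathcal C(V)$.

(ii) The map $S\mapsto(S(e_j))_j$ is an isomorphism $\mathcal C(V)\to\prod_j\mathcal O(\HH)$. If every $S_G(e_j)$ is a holomorphic function of $q$ in the unit disc, then so is every $\eta^{-r}G(x)$.
\end{thm}

\begin{proof}
By Theorem \ref{free-modular}, a linear map $S:V\to\mathcal O(\HH)$ satisfying (C1) and (C2) is the same as an arbitrary family of functions $S(x_i)$. By Eqn.\ \eqref{triangular}, such maps correspond bijectively to linear maps $G:H\to\mathcal O(\HH)$, by $S=S_G$. Let $G'(x)=\theta G(x)-G(\hh x)$. Since $\theta\eta^{-r}=\frac r2E_2\eta^{-r}$, the product rule and Eqn.\ \eqref{connection} give
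\[
\theta S_G(v)-S_G(\nabla v)=S_{G'}(v).
\]
Hence (C3) holds if and only if $G'=0$. This proves (i).

By Theorem \ref{free-h}, an element $G\in\mathcal G$ is the same as an arbitrary family of functions $G(\bar e_j)$. Moreover, $\eta^rS_G(e_j)-G(\bar e_j)$ is a finite sum of terms $f(q)\theta^mG(\bar e_{j'})$, where $e_{j'}$ has smaller weight than $e_j$ and $f$ is holomorphic in the unit disc. Solving this triangular system proves (ii).
\end{proof}

\subsection{The closed span of the graded pseudo-traces}

\begin{thm}\label{main}
Let $V$ be a freely generated vertex operator algebra. Every $\pstr_\phi$ is convergent. For each fixed $\lambda\in\C$, the $\pstr_\phi$ with $\phi$ of exponent $\lambda$ form a dense subspace of $\mathcal C(V)$. In particular, the closed linear span of the convergent graded pseudo-traces of $V$ is $\mathcal C(V)$, and is invariant under $SL_2(\Z)$.
\end{thm}

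\begin{proof}
Convergence follows from Eqn.\ \eqref{pstr-phi} and Proposition \ref{growth}. We have $\pstr_\phi=S_G$ with $G(x)=\phi(xq^\hh)$, so that
\[
G(\bar e_j)=q^\lambda\sum_{m<k}\frac{(2\pi i\tau)^m}{m!}\,\phi\big((\hh-\lambda)^m\bar e_j\big).
\]
By Theorem \ref{free-h}, the numbers $\phi((\hh-\lambda)^m\bar e_j)$ with $m<k$ can be prescribed arbitrarily. So for any finite set of indices $j$, the functions $q^{-\lambda}G(\bar e_j)$ can be arbitrary polynomials in $\tau$. By Runge's theorem, polynomials are dense in $\mathcal O(\HH)$. For each $v$, the function $S_G(v)$ depends continuously on finitely many of the $G(\bar e_j)$. Density now follows from Theorem \ref{classification}(i).
\end{proof}

\begin{rem}\label{commutative}
The algebra $A'$ need not be finite dimensional. Suppose, however, that $A$ is commutative. Then the ideals of finite codimension in $A'$ have zero intersection, by Krull's theorem. Each $\pstr_\phi(v)$ depends only on the restriction of $\phi$ to a finite-dimensional subspace of $A'$. So in Theorem \ref{main} it suffices to use those $\phi$ that factor through finite-dimensional quotients, and hence modules with finite-dimensional weight spaces.
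\end{rem}

\subsection{The integral formula}

Say that $f\in\mathcal O(\HH)$ has {\it moderate growth} if $|f(\tau)|\leq C(1+|\tau|)^N(1+(\im\tau)^{-N})$ for some $C$ and $N$. We use the following classical theorem \cite[Section 12]{V}. The Laplace transform $\rho\mapsto\langle\rho(\lambda),q^\lambda\rangle$ is a bijection from the tempered distributions on $\mathbb R$ supported in $[0,\infty)$ onto the functions of moderate growth.

Let $\mathcal D'_+$ be the space of distributions $\rho$ supported in $[0,\infty)$ such that $e^{-\varepsilon\lambda}\rho$ is tempered for all $\varepsilon>0$. Apply the theorem to the translates $f(\tau+i\varepsilon)$. It shows that the Laplace transform identifies $\mathcal D'_+$ with the holomorphic functions that are polynomially bounded in each half plane $\im\tau\geq\varepsilon$.

\begin{defn}
A {\it spectral density} is a linear map $\rho:H\to\mathcal D'_+$ such that $\rho(\hh x)=\lambda\rho(x)$. We define
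\[
\int_0^\infty\pstr_{\rho(\lambda)}(v,\tau)\,d\lambda=\eta(\tau)^{-r}\big\langle\rho(\Phi(v)),q^\lambda\big\rangle.
\]
We call $\rho$ {\it tempered} if all its values are tempered.
\end{defn}

If the values of $\rho$ are continuous functions, then $\rho(\lambda)$ is a symmetric linear function of exponent $\lambda$, and this is an integral of the pseudo-traces \eqref{pstr-phi}. The exponent $\lambda$ corresponds to the conformal weight $\lambda+(c-r)/24$.

\begin{thm}\label{integral}
Let $V$ be a freely generated vertex operator algebra.

(i) Let $\phi$ have any exponent, and let $\gamma\in SL_2(\Z)$ have $\gamma_3\neq0$. There is a unique spectral density $\rho$ such that $\pstr_\phi|\gamma=\int_0^\infty\pstr_{\rho(\lambda)}d\lambda$.

(ii) The integrals $\int_0^\infty\pstr_{\rho(\lambda)}d\lambda$ with $\rho$ tempered form an $SL_2(\Z)$-invariant subspace of $\mathcal C(V)$.
\end{thm}

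\begin{proof}
The Laplace transform turns multiplication by $\lambda$ into $\theta$. So spectral densities correspond bijectively to those $G\in\mathcal G$ whose values are polynomially bounded in each half plane $\im\tau\geq\varepsilon$, and the integral is $S_G$. The entries of the matrix \eqref{triangular} and of its inverse have moderate growth. By Theorem \ref{classification}(i), a conformal block $S$ therefore has a spectral density, necessarily unique, if and only if every $\eta^rS(v)$ is polynomially bounded in each such half plane. The density is tempered if and only if every $\eta^rS(v)$ has moderate growth.

For $v\in V_{[k]}$, the transformation law of $\eta$ gives
\begin{equation}\label{eta-law}
\big|\eta(\tau)^r(S|\gamma)(v,\tau)\big|=|\gamma_3\tau+\gamma_4|^{-k-r/2}\,\big|\eta(\gamma\tau)^rS(v,\gamma\tau)\big|.
\end{equation}
Both $|\gamma\tau|$ and $1/\im\gamma\tau$ are bounded by polynomials in $|\tau|$ and $1/\im\tau$, and so is $|\gamma_3\tau+\gamma_4|^{-1}$. This proves (ii).

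For (i), let $\im\tau\geq\varepsilon$. Since $\gamma_3\neq0$, we have $|\gamma_3\tau+\gamma_4|\geq\varepsilon$, so $\gamma\tau$ stays in a bounded subset of $\C$. Hence $\phi(xe^{2\pi i(\gamma\tau)\hh})$ is bounded for each $x\in H$. Also $\im\gamma\tau\geq\varepsilon|\gamma_3\tau+\gamma_4|^{-2}$. By Eqn.\ \eqref{pstr-phi} and Proposition \ref{growth}, the right side of Eqn.\ \eqref{eta-law} for $S=\pstr_\phi$ is polynomially bounded.
\end{proof}

\subsection{Pseudo-traces on other modules}

The next result shows that modules induced from the higher level Zhu algebras give nothing beyond formal sums of the $\pstr_\phi$.

\begin{cor}\label{other}
(i) The graded trace of every irreducible ordinary $V$-module is convergent. Thus it and its modular transforms are limits of pseudo-traces $\pstr_\phi$.

(ii) Every graded pseudo-trace of $V$ is a formal sum $\sum_{n\geq0}\pstr_{\phi_n}$, where $\phi_n$ has exponent $\lambda+n$ for some $\lambda\in\C$.
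\end{cor}

\begin{proof}
An irreducible ordinary module is a quotient of $M\otimes_AU$ with $\dim U<\infty$. The ranks of the $M(n)$ have generating function $\prod(1-q^n)^{-r}$. So (i) follows from Corollary \ref{bounds} and Theorem \ref{main}.

The proof of Theorem \ref{classification}(i) applies equally to formal series. So a graded pseudo-trace equals $S_G$, where $G(x)=\sum_{n\geq0}q^{\lambda+n}G_n(x)$ and $G(\hh x)=\theta G(x)$. Here $G_n(x)$ is a polynomial in $\tau$. Its degree is bounded independently of $x$, by the nilpotency orders on $W(0),\dots,W(n)$. We have $G_n((\hh-\lambda-n)x)=\theta G_n(x)$. Hence $\phi_n(x)=G_n(x)|_{\tau=0}$ has exponent $\lambda+n$, and Taylor's formula gives $q^{\lambda+n}G_n(x)=\phi_n(xq^\hh)$.
\end{proof}

\section{Applications to Heisenberg, Virasoro, affine and $\mathcal W$-algebras}

\subsection{The Heisenberg and universal Virasoro vertex operator algebras}

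We use the notation of \cite{BBOY}. For both $M_a(1)$ and $V_{Vir}(c,0)$ we have $r=1$ and $A=\C[x]$. Let $\phi_{\mu,k}$ take a polynomial to its coefficient of $(x-\mu)^{k-1}$. The module $M\otimes_A\C[x]/((x-\mu)^k)$ has the basis $y^\alpha\otimes(x-\mu)^{k-j}$, $1\leq j\leq k$. In this basis, the trace of the upper right block of an operator $X$ is $\phi_{\mu,k}(\sum X_{\alpha\alpha})$. So for $k\geq2$, the function $\pstr_{\phi_{\mu,k}}$ is the graded pseudo-trace of \cite{BBOY} for the strongly interlocked module $W(a,\mu,k)$. The same holds for $W(c,\mu,k)$ when $(c,\mu)$ is outside the extended Kac table. Write $Z_\mu=\pstr_{\phi_{\mu,1}}$ for the graded trace of the Fock or Verma module.

For $V_{Vir}(c,0)$ we have $\hh=x-(c-1)/24$. By Theorem \ref{main}, for any single $h$ outside the extended Kac table, $Z_h$ and the pseudo-traces of the modules $W(c,h,k)$ already have a modular invariant closed span. Theorem \ref{integral} takes the following explicit forms, where $h'=h-(c-1)/24$:
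\begin{align*}
\pstr_{W(a,\mu,k)}|\sigma&=\int_{-\infty}^\infty\frac{(-2\pi ip)^{k-1}}{(k-1)!}\,e^{-2\pi i(\mu-a)p}\,Z_{a+p}\,dp,\\
\pstr_{W(c,h,k)}|\sigma&=\int_0^\infty\frac{\sqrt{2/\lambda}}{(k-1)!}\,\frac{\partial^{k-1}}{\partial h^{k-1}}\cos\big(4\pi\sqrt{h'\lambda}\big)\,Z_{\lambda+(c-1)/24}\,d\lambda.
\end{align*}
Indeed, both sides are conformal blocks. By Theorem \ref{classification}(ii), it suffices to compare them on $\vac$ and $\alpha_{-1}\vac-a\vac$ in the first case, and on $\vac$ in the second. There they are derivatives of the classical Gaussian integrals for the Fock and Verma characters.

\subsection{Affine vertex operator algebras and $\mathcal W$-algebras}

Let $\mathfrak g$ be a simple Lie algebra and $k$ a noncritical level. The universal affine vertex operator algebra $V^k(\mathfrak g)$ is freely generated, with $r=\dim\mathfrak g$ and $A=\mathcal U(\mathfrak g)$. More generally, let $f\in\mathfrak g$ be a nilpotent element with a good even grading. Then $\mathcal W^k(\mathfrak g,f)$ is freely generated by $\dim\mathfrak g^f$ vectors of positive integer weight \cite{KW}, and $A$ is the finite $\mathcal W$-algebra \cite{DK2}. Theorems \ref{main} and \ref{integral} apply to all of these algebras. For principal $f$, the algebra $A$ is commutative, so Remark \ref{commutative} applies as well.

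For finite $\mathcal W$-algebras, the comparison of $A/[A,A]$ with Poisson homology is due to Etingof and Schedler \cite{ES}, who used the Springer resolution. Theorem \ref{free-modular} gives such a comparison for the Zhu algebra of every freely generated vertex operator algebra.

\section{A $C_1$-cofinite vertex operator algebra without modular invariance}

In this Section we prove that free generation cannot be replaced by $C_1$-cofiniteness in Theorem \ref{main}.

\begin{thm}\label{counter}
There is a vertex operator algebra $V'=\coprod_{n\geq0}V'_n$ with $V'_0=\C\vac$ that is strongly generated by four vectors, and hence $C_1$-cofinite, and has the following property. Some convergent graded pseudo-trace $S_0$ of $V'$ is such that $S_0|\sigma$ is not in the closed linear span of the convergent graded pseudo-traces of $V'$. In particular, this span is neither modular invariant nor equal to $\mathcal C(V')$.
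\end{thm}

The idea is to use a commutative field that is forced to equal $\wp(z)+X$ on the torus. Its Laurent coefficients detect $E_4$ and $E_6$. So a relation in the vertex operator algebra can force $X$ to be a root of a prescribed polynomial over $\MF$. We choose a polynomial whose roots are permuted transitively by $SL_2(\Z)$, but only one of whose roots is bounded as $q\to0$.

\subsection{A freely generated cover}

We use the theorem of De Sole and Kac \cite[Theorem 3.9]{DK1}. It says that skew-symmetric, possibly nonlinear, $\lambda$-brackets on generators of positive weight, which lower the total weight and satisfy the Jacobi identity, define a freely generated vertex algebra. Take even generators $\omega,b$ of weight $2$ and $a,\psi$ of weight $1$, with
\begin{equation}\label{ope}
\begin{gathered}
{[\omega_\lambda\omega]}=(\partial+2\lambda)\omega,\qquad[\omega_\lambda b]=(\partial+2\lambda)b,\qquad[\omega_\lambda a]=(\partial+\lambda)a+\lambda^2,\\
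[\omega_\lambda\psi]=(\partial+\lambda)\psi,\qquad[b_\lambda\psi]=(\lambda+a)\psi.
\end{gathered}
\end{equation}
Products are normally ordered, and the brackets not determined by skew-symmetry are zero.

For triples that do not contain both $b$ and $\psi$, the Jacobi identity is the usual one for the Virasoro algebra acting on commuting fields, with the twisted Heisenberg--Virasoro cocycle. The triples $(a,b,\psi)$ and $(b,\psi,\psi)$ are trivial. For the remaining two triples, $[b_\lambda[b_\mu\psi]]=(\mu+a)(\lambda+a)\psi$ is symmetric in $\lambda$ and $\mu$, and
\[
[\omega_\lambda[b_\mu\psi]]-[b_\mu[\omega_\lambda\psi]]=(\lambda-\mu)(\lambda+\mu+a)\psi=[[\omega_\lambda b]_{\lambda+\mu}\psi].
\]
We obtain a freely generated vertex operator algebra $V$ with $c=0$ and $r=4$. The two structures $Y$ and $Y[\ ]$ on $V$ are isomorphic. So from now on we let $\tilde\omega,a,b,\psi$ denote generators that satisfy Eqn.\ \eqref{ope} for $Y[\ ]$.

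The number of factors $\psi$ defines a grading $V=\coprod_{d\geq0}V^d$. Let $\mathcal A$ be the polynomial algebra in the commuting operators $a[-n]$ and $b[-n]$, $n\geq1$. On $\mathcal A\psi\cong\mathcal A$, the fields $Y[a,z]$ and $Y[b,z]$ act as multiplication by
\[
a(z)=\sum_{n\geq1}a[-n]z^{n-1},\qquad b(z)=z^{-2}+a[-1]z^{-1}+\sum_{n\geq1}b[-n]z^{n-1}.
\]
For $p\in\mathcal A$, let $p_\tau(X)\in\MF[X]$ be the value of $p$ at $a(z)=0$, $b(z)=\wp(z)+X$.

\begin{lem}\label{ward}
If $S$ satisfies (C1) and (C2), then $S(p\psi)=S(p_\tau(b[-1])\psi)$ for all $p\in\mathcal A$.
\end{lem}

\begin{proof}
Let $v\in\mathcal A\psi$. Since $b[0]v=a[-1]v$, condition (C1) gives $S(a[-1]v)=0$. Condition (C2) for $L[-1]^ja$ and $L[-1]^jb$ says that $S$ kills $\res_z\wp^{(j)}(z)a(z)v$ and $\res_z\wp^{(j)}(z)b(z)v$ for all $j\geq0$. The first of these gives $S(a[-j-2]v)=0$. We have $\res_z\wp^{(j)}\wp=0$, since $\wp^{(j)}\wp$ is elliptic with a single pole. So the second gives $S((b[-j-2]-\wp_{j+1})v)=0$, where $\wp_{j+1}$ is the coefficient of $z^{j+1}$ in $\wp$.
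\end{proof}

\begin{lem}\label{primary}
Give $X$ weight $2$. For each homogeneous $Q\in\MF[X]$, there is a homogeneous $p\in\mathcal A$ such that $p_\tau=Q$ and $L[n]p\psi=0$ for all $n\geq1$.
\end{lem}

\begin{proof}
For $n\geq1$ we have $L[n]\psi=0$. By Eqn.\ \eqref{ope}, $L[n]$ acts on $\mathcal A\psi\cong\mathcal A$ as the derivation
\[
a(z)\mapsto z^{n+1}a'(z)+(n+1)z^na(z)+n(n+1)z^{n-1},\qquad b(z)\mapsto z^{n+1}b'(z)+2(n+1)z^nb(z).
\]
This is the infinitesimal form, for $f=z+\varepsilon z^{n+1}$, of the change of coordinate
\[
(a,b)\longmapsto\big(f'\cdot(a\circ f)+f''/f',\ (f')^2\cdot(b\circ f)\big).
\]
Let $\zeta=z+\cdots$ be the series with $\zeta''/\zeta'=a(z)$, and define $\beta_j\in\mathcal A$ by $b(z)=(\zeta')^2\sum_j\beta_j\zeta^j$. The change of coordinate replaces $\zeta$ by $\zeta\circ f$, and so it fixes every $\beta_j$. The element $\beta_j$ is homogeneous of weight $j+2$. At $a(z)=0$, $b(z)=\wp(z)+X$, we have $\beta_0=X$, $\beta_2=3E_4$ and $\beta_4=5E_6$. So we obtain $p$ by substituting $\beta_0$, $\beta_2/3$, $\beta_4/5$ for $X$, $E_4$, $E_6$ in $Q$.
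\end{proof}

\subsection{The quotient}

Let $\Delta=\eta^{24}$, and put
\[
g_1(\tau)=\big(E_2(\tau)-2E_2(2\tau)\big)\frac{\Delta(2\tau)}{\Delta(\tau)},\qquad g_2(\tau)=\tau^{-2}g_1(-1/\tau),\qquad g_3(\tau)=g_2(\tau+1).
\]
The function $g_1$ is holomorphic for $|q|<1$ and has weight $2$ for $\Gamma_0(2)$. Its orbit under $SL_2(\Z)$ is $\{g_1,g_2,g_3\}$. Explicitly,
\[
g_2(\tau)=2^{-12}\big(E_2(\tau)-\tfrac12E_2(\tau/2)\big)\frac{\Delta(\tau/2)}{\Delta(\tau)},
\]
which is a series in $q^{1/2}$ whose leading term is a nonzero multiple of $q^{-1/2}$. Hence $g_2+g_3\in\C[[q]]$, and $\Delta g_2g_3$ is a unit of $\C[[q]]$. It follows that
\[
Q(X)=\Delta\,(X-g_1)(X-g_2)(X-g_3)
\]
is a homogeneous element of $\MF[X]$. Choose $p$ for $Q$ as in Lemma \ref{primary}.

The space $\mathcal Ap\psi$ is stable under all $a[n]$ and $b[n]$, and under $L[n]$ for $n\geq0$. The modes of $\tilde\omega,a,b$ and the identity span a Lie algebra. So the $V^0$-submodule $I^1\subset V^1$ generated by $p\psi$ is spanned by products of the $L[-n]$, $n\geq1$, applied to $\mathcal Ap\psi$. The space $I=I^1\oplus\coprod_{d\geq2}V^d$ is an ideal of $V$, and we set $V'=V/I$.

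\begin{proof}[Proof of Theorem \ref{counter}]
{\bf Step 1: An identity satisfied by all graded pseudo-traces of $V'$.} Let $S$ be such a pseudo-trace, regarded as a map on $V$ that kills $I$. Put
\[
t_k=S\big(b[-1]^{k+1}\psi\big)-g_1S\big(b[-1]^k\psi\big),\qquad k\geq0.
\]
Since $S(b[-1]^kp\psi)=0$, Lemma \ref{ward} gives
\[
\Delta g_2g_3\,t_k=\Delta(g_2+g_3)\,t_{k+1}-\Delta\,t_{k+2}.
\]
All the $t_k$ lie in $q^\mu\C[\tau][[q]]$ for a single $\mu$. By this recursion, they all lie in $q^{\mu+1}\C[\tau][[q]]$. Iterating, we get $t_k=0$. Therefore every element $S$ of the closed span of the convergent graded pseudo-traces of $V'$ satisfies
\begin{equation}\label{obstruction}
S(b[-1]\psi)=g_1\,S(\psi).
\end{equation}

{\bf Step 2: A conformal block whose $\sigma$-transform violates Eqn.\ \eqref{obstruction}.} We have $V/C_2(V)\cong\C[\omega,a,b,\psi]$, and the only nonzero Poisson bracket of generators is $\{b,\psi\}=a\psi$. So the part of $P$ of degree one in $\psi$ is $\C[\omega,b]\psi$. We may thus choose the vectors $e_j$ homogeneous in $\psi$, with those of degree one being the $b[-1]^k\psi$. By Theorem \ref{classification}(ii), there is a unique $S_0\in\mathcal C(V)$ that vanishes on the other $e_j$ and satisfies
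\[
S_0(b[-1]^k\psi)=g_1^k,\qquad k\geq0.
\]
Conditions (C1)--(C3) respect the grading by $\psi$. So by uniqueness, $S_0$ vanishes on $V^d$ for $d\neq1$.

Since $Q(g_1)=0$, Lemma \ref{ward} shows that $S_0$ kills $\mathcal Ap\psi$. For homogeneous $v\in I^1$ and $n\geq1$, the function $S_0(L[-n]v)$ is a combination of values of $S_0$ on vectors of $I^1$ of smaller weight, and of their derivatives. This follows from (C1) for $n=1$, from (C3) for $n=2$, and from (C2) applied to $L[-1]^{n-3}\tilde\omega$ for $n\geq3$. By induction on weight, $S_0(I)=0$. Thus $S_0\in\mathcal C(V')$. Finally,
\[
(S_0|\sigma)(\psi)=\tau^{-1},\qquad(S_0|\sigma)(b[-1]\psi)=\tau^{-1}g_2.
\]
As $g_2\neq g_1$, the block $S_0|\sigma$ does not satisfy Eqn.\ \eqref{obstruction}.

{\bf Step 3: $S_0$ is a convergent graded pseudo-trace of $V'$.} Write $S_0=S_G$. By Theorem \ref{classification}(ii), there are convergent expansions $G(x)=\sum_{j\geq0}\phi_j(x)q^{j+r/24}$. The condition $G(\hh x)=\theta G(x)$ says that $\phi_j$ vanishes on $(\bar\omega-j)A$. Let
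\[
W=\coprod_{j\geq0}\overline M_0\big(A/(\bar\omega-j)A\big),
\]
graded by the eigenvalues of $L_0$. Only the summands with $j\leq n$ meet $W(n)$. So the sum of the traces defined by the $\phi_j$ is a symmetric linear function $\Tr$ on $\mathcal E_W$. Its graded pseudo-trace is the convergent series $S_0(v)=\sum_n\Tr(o(v)p_n)q^n$.

It remains to replace $W$ by a $V'$-module. Let $\mathcal J$ be the two-sided ideal of those $X\in\mathcal E_W$ with $\Tr(X\mathcal E_W)=0$. On a fixed $W(n)$, a product of a mode of $u$ and a mode of $u'$ is a linear combination of modes of the vectors $u_lu'$; see \cite[Proposition 4.5.7]{LL}. Consider a product of modes of total degree zero, one of whose factors is a mode of a vector in $I$. By induction, it agrees on $W(n)$ with $o(v')$ for some $v'\in I$, and $\Tr(o(v')p_n)=0$ because $S_0(I)=0$. Products of nonzero degree have trace zero by symmetry. Hence $o_m(v)p_n\in\mathcal J$ for all $v\in I$.

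Now $V$ acts on $\mathcal E_W\subset\coprod_{n,n'}\mathrm{Hom}(W(n),W(n'))$ by composition on the left. By the preceding paragraph, $W'=\mathcal E_W/\mathcal J$ is a $V'$-module. It is graded by $W'(n)=p_nW'$, and $L_0=n$ on $W'(n)$. Since the finite sums of the $p_n$ are local units, $\Tr$ vanishes on $\mathcal J$ and $\mathcal E_{W'}=\mathcal E_W/\mathcal J$. So $\Tr$ descends to $\mathcal E_{W'}$, and $S_0$ is a graded pseudo-trace of $V'$.
\end{proof}

\section{Conclusions and Future Work}

We have shown that, for a freely generated vertex operator algebra, the level zero Zhu algebra determines all genus one conformal blocks. Its graded pseudo-traces span a dense subspace of these blocks, and transform under $SL_2(\Z)$ by integrals over a continuous spectrum. We have also shown that modular invariance can be lost on passing to a quotient, and hence does not follow from $C_1$-cofiniteness.

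The algebra in Theorem \ref{counter} is not simple, and the module $W'$ used there is not claimed to have finite length or finite-dimensional weight spaces. We do not know whether the closed span of the graded pseudo-traces is modular invariant for every simple $C_1$-cofinite vertex operator algebra. It would also be interesting to compute the spectral densities of Theorem \ref{integral} for general $\mathcal W$-algebras, and to extend the results to superalgebras, where the positivity of $2k+r$ used in Theorem \ref{free-h} may fail.

\end{document}
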